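\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.5in,textheight=9.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\U}{\mathbf U}
\newcommand{\W}{\mathbf W}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
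\DeclareMathOperator{\sgn}{sgn}

\title{Regular Functions on the Cluster Variety of the Symplectic Groupoid\\ and $\imath$Quantum Groups of Type AI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\cA_n$-quiver of L.~Chekhov and M.~Shapiro gives cluster coordinates on the space $\cA_n$ of unipotent upper-triangular matrices. J.~Song embedded the $\imath$quantum group of type $\mathrm{AI}_{n-1}$ in the quantum cluster algebra of a frozen extension of this quiver. W.~Choi constructed a Weyl group action and identified the image with the invariants when $n$ is even and $q=1$.

We determine the whole algebra of regular functions, for every $n\ge3$, both at $q=1$ and over $\Z[q^{\pm1/2}]$. After central reduction, it is the tensor product of the $\imath$quantum group and the algebra of Casimirs over the Weyl-invariant Casimirs. This quantizes the Weyl group action and determines the image of Song's embedding. In particular, it proves Choi's quantum conjecture and removes its parity assumption.

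We also prove the full Fock--Goncharov duality conjecture, classical and quantum, for the cluster Poisson variety of the $\cA_n$-quiver. This includes odd $n$, for which there is no reddening sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Let $n\ge3$ and $m=\lfloor n/2\rfloor$. The space $\cA_n$ of unipotent upper-triangular $n\times n$ matrices is the base of Bondal's symplectic groupoid, and hence a Poisson variety \cite{Bon}. Chekhov and Shapiro \cite{CS} expressed the matrix entries, called \textbf{formal geodesic functions}, as Laurent polynomials in the square roots of the cluster variables of the \textbf{$\cA_n$-quiver}. The algebra $\cO(\cA_n)$ is quantized by the $\imath$quantum group $U^\imath$ of type $\mathrm{AI}_{n-1}$. Song \cite{Song} constructed a cluster realization of $U^\imath$ and left open the determination of its image.

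For ordinary quantum groups of simply-laced type, the corresponding problem was solved by L.~Shen \cite{Shen}. The image of the cluster realization, first constructed in type $A$ in \cite{SS}, consists of the invariants of a Weyl group. Shen's proof uses quantum theta functions.

Choi \cite{Choi} found a birational action of the Weyl group $\W$ of type $B_m$ for the $\cA_n$-quiver and for its frozen extension $\Sigma_{n-1}$. For even $n$, he constructed a reddening sequence, obtained a theta basis, and used it to compute the classical invariants \cite[Theorems 6.4.12 and 7.3.11]{Choi}. He conjectured the quantum statement for even $n$ \cite[Conjecture 7.3.13]{Choi}. For odd $n$, he showed that no reddening sequence exists, and proposed an extension conditional on Fock--Goncharov duality \cite[Remark 7.3.14]{Choi}. Among odd $n$, that duality was known only for $n=3$, the once-punctured torus; see \cite{Zhou,MQ}.

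We proceed in the opposite order. We compute the algebra of regular functions first, without theta functions or a Weyl group action. The quantum action, its invariants and the duality are then consequences.

\subsection{Main Results}

Put $\Z_q=\Z[q^{\pm1/2}]$ and $\F=\mathbb Q(q^{1/2})$. Let $\Lambda$ be the lattice generated by the exponents that occur in the formal geodesic functions. Let $\cO_q$ and $\cO$ be the quantum and classical algebras of universal Laurent polynomials with exponents in $\Lambda$. Their square-root-free parts are $\cO_q(\cX_{|\cA_n|})$ and $\cO(\cX_{|\cA_n|})$.

The exponents of Casimir monomials form a sublattice $P\subset\Lambda$. It is the weight lattice of type $B_m$ for even $n$ and of type $C_m$ for odd $n$. Let $\U\subset\cO_q$ be the $\Z_q$-algebra generated by the quantum geodesic functions. It is the integral form of $U^\imath$ spanned by a PBW basis.

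\begin{mainthm}[Theorems \ref{classical} and \ref{quantum}]\label{A}
For every $n\ge3$, we have $\Z_q[P]^{\W}\subset\U$, and multiplication gives isomorphisms
\[
\U\otimes_{\Z_q[P]^{\W}}\Z_q[P]\xrightarrow{\ \sim\ }\cO_q,
\qquad
\cO(\cA_n)\otimes_{\C[P]^{\W}}\C[P]\xrightarrow{\ \sim\ }\cO .
\]
Hence $\W$ acts through the second factor, with $\cO_q^{\W}=\U$ and $\cO^{\W}=\cO(\cA_n)$. Each algebra is free of rank $2^mm!$ over its invariants.
\end{mainthm}

At $q=1$, this action is Choi's. Each simple reflection that is a cycle mutation at $q=1$ acts on $\cO_q$ by the quantum cycle mutation (Proposition~\ref{cycle}). The theorem also decides the expectation of \cite[Remark 6.4.13]{Choi} that $\cO(\cX_{|\cA_n|})$ is generated by its invariants and its Casimirs. This holds for odd $n$ and fails for even $n$ (Corollary~\ref{expect}).

\begin{mainthm}[Theorem \ref{image}]\label{B}
For every $n\ge3$, Song's embedding induces an isomorphism
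\[
U^\imath\ \xrightarrow{\ \sim\ }\ \F\otimes_{\Z_q}\Bigl(\cO_q(\cX_{|\Sigma_{n-1}|})^{\W}\big/\mathcal I_q^{\W}\Bigr),
\]
where $\mathcal I_q$ is the central reduction ideal. The isomorphism holds over $\Z_q$ with $\U$ in place of $U^\imath$. For Song's original quiver, the image of the universal $\imath$quantum group is exactly the algebra of $\W$-invariants over $\F$.
\end{mainthm}

The case of even $n$ over $\F$ is Choi's conjecture.

\begin{mainthm}[Theorem \ref{duality}]\label{C}
For every $n\ge3$, all quantum theta functions of $\cX_{|\cA_n|}$ are Laurent polynomials, and they form a $\Z_q$-basis of $\cO_q(\cX_{|\cA_n|})$. The same holds for $\Sigma_{n-1}$, and at $q=1$.
\end{mainthm}

The main idea in the proof of Theorem~\ref{A} is that the Hamiltonian flow of an elementary geodesic function is governed by a Riccati equation. The flow can leave the initial torus only through a divisor of an adjacent cluster chart, where universal Laurent polynomials are regular. Consequently, their poles over $\cA_n$ are Poisson divisors, and these are defined by Casimirs. We remove such poles by a separate argument, and pass to the quantum case by counting dimensions.

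For Theorem~\ref{C}, we show that the loop element of a Kronecker subquiver is a theta function. This was proved for surfaces in \cite{MQ}, and for general quivers in \cite{CMMM} under the assumption that Fock--Goncharov duality holds. We need a proof without that assumption.

\subsection{Organization of the Paper}
\begin{itemize}
\item \textbf{Section 2} collects the results we use on cluster algebras, theta functions and $U^\imath$.
\item \textbf{Section 3} gives formulas for the quantum geodesic functions and introduces standard monomials.
\item \textbf{Sections 4 and 5} prove the classical and quantum parts of Theorem~\ref{A}.
\item \textbf{Sections 6 and 7} prove Theorems~\ref{B} and~\ref{C}.
\item \textbf{Section 8} lists remaining questions.
\end{itemize}

\section{Preliminaries}

\subsection{Quantum Cluster Poisson Algebras}

A \textit{seed} consists of a lattice $L$, a skew form $\pr{\cdot}{\cdot}$ with values in $\frac12\Z$, and linearly independent vectors $e_v\in L$, $v\in I$, such that $\pr{e_v}{L}\subset\Z$. For a quiver, $L$ is spanned by all vertices, $I$ is the set of mutable vertices, and $\pr{e_v}{e_w}$ is the signed number of arrows $v\to w$. We write $\Z^I=\bigoplus\Z e_v$.

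The quantum torus $\T_q(L)$ has the $\Z_q$-basis $X^g$, $g\in L$, with $X^gX^h=q^{\pr gh}X^{g+h}$. Put $X_v=X^{e_v}$ and $\hbar=q^{1/2}-1$. We denote the specialization of $f$ at $\hbar=0$ by $\bar f$. It lies in $\C[L]$, which has the bracket $\{X^g,X^h\}=\pr gh X^{g+h}$.

Mutation at $v$ replaces $e_v$ by $-e_v$ and every other $e_w$ by $e_w+\max(0,\pr{e_w}{e_v})e_v$. With $d=\pr{e_v}g$, the monomials of the new seed are
\begin{equation}\label{mut}
X'^g=X^g\prod_{j=1}^{d}(1+q^{2j-1}X_v)\quad(d\ge0),\qquad
X'^g=X^g\prod_{j=1}^{-d}(1+q^{1-2j}X_v)^{-1}\quad(d<0).
\end{equation}
The sign convention is the one used in the computations of \cite[Section 4.1]{Choi}. The algebras $\cO_q(L)\subset\T_q(L)$ and $\cO(L)\subset\C[L]$ consist of the elements that remain Laurent after every sequence of mutations. They are graded by $L/\Z^I$, and the component of degree $g$ is determined by the numbers $\pr{e_v}g$.

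\begin{thm}[{\cite[Theorem 5.1]{BZ}, \cite[Lemma 3.8]{GHK}}]\label{onestep}
An element $f\in\T_q(L)$ lies in $\cO_q(L)$ if and only if, for each $v\in I$, it is a $\Z_q$-linear combination of the $X^g$ with $\pr{e_v}g\le0$ and the $X'^g$ with $\pr{e_v}g>0$. The same holds for $\cO(L)$.
\end{thm}

This says that one-step mutations suffice. It is applied to each graded component using the framed quiver, as in \cite[Corollary 2.1.6]{Choi}. The criterion is divisibility by polynomials in $X_v$ with unit leading coefficient. Therefore
\begin{equation}\label{sat}
\T_q(L)\cap\F\cO_q(L)=\cO_q(L),\qquad \bar f\in\cO(L)\ \text{ for } f\in\cO_q(L).
\end{equation}

\subsection{Theta Functions}

The following results are used only in Section~\ref{sec:theta}.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{DM}}]\label{DM}
For a quiver with lattice $L$, there are formal series $\vartheta_g=\sum_{d\in\mathbb N^I}\theta_{g,d}X^{g+d}$, $g\in L$, with the following properties.
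\begin{enumerate}
\item We have $\theta_{g,0}=1$. Each $\theta_{g,d}$ lies in $\mathbb N[q^{\pm1}]$, is invariant under $q\mapsto q^{-1}$, and depends on $g$ only through the numbers $\pr{e_v}g$. The specializations $\bar\vartheta_g$ are the theta functions of \cite{GHKK}.
\item The $\vartheta_g$ that are Laurent polynomials form a basis of a subalgebra of $\cO_q(L)$. This basis is independent of the seed and has structure constants in $\mathbb N[q^{\pm1/2}]$. It contains every element of $\cO_q(L)$ that is a monomial $X^g$ in some seed.
\end{enumerate}
\end{thm}

We recall the construction of $\bar\vartheta_g$ from \cite[Theorem 1.13 and Section 3]{GHKK}. Adding frozen vertices does not change the coefficients, so assume that $g\mapsto(\pr{e_v}g)_{v}$ takes all integer values. The scattering diagram consists of walls in $L_{\mathbb R}$. Each wall lies in a hyperplane $\pr{d_0}{\cdot}=0$, with $d_0\in\mathbb N^I$ primitive, and carries a series in $1+X^{d_0}\mathbb N[[X^{d_0}]]$.

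A \textit{broken line} with current exponent $g$ moves with velocity $-g$ and avoids the singular locus of the diagram. When it crosses a wall, it may replace $g$ by $g+d$, where $X^d$ is any monomial of $\phi^{|\pr{d_0}g|}$ and $\phi$ is the product of the series at that point. The series $\bar\vartheta_g$ is a sum, with positive weights, of the final monomials of the broken lines that have initial exponent $g$ and end at a fixed generic point of the chamber of the seed.

\subsection{The $\imath$Quantum Group of Type $\mathrm{AI}_{n-1}$}\label{sec:iqg}

The $\F$-algebra $\wt U^\imath$ is generated by $B_i$ and central elements $k_i^{\pm1}$, $1\le i<n$, with relations
\[
[B_i,B_j]=0\quad(|i-j|>1),\qquad
B_jB_i^2-(q+q^{-1})B_iB_jB_i+B_i^2B_j=(q-q^{-1})^2B_jk_i\quad(|i-j|=1).
\]
Its quotient by $k_i=-1$ is $U^\imath$; see \cite{Song}. Define root vectors in $U^\imath$ by $B_{p,p+1}=B_p$ and
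\begin{equation}\label{root}
(q-q^{-1})B_{p,r+1}=q^{1/2}B_rB_{pr}-q^{-1/2}B_{pr}B_r\qquad(1\le p<r<n).
\end{equation}
Filter $U^\imath$ by degree in the $B_i$. The associated graded algebra is a quotient of $U_q^+(\mathfrak{sl}_n)$. By the PBW theorem \cite{Yam}, the lexicographically ordered monomials in the $B_{pr}$ span $U^\imath$. Since $U_q^+(\mathfrak{sl}_n)$ is Noetherian, so is $U^\imath$.

\section{$\cA_n$-quiver and Quantum Geodesic Functions}

\subsection{Indices and Casimirs}

Let $I$ be the set of two-element subsets of $\Z/n$, and put $N=|I|=n(n-1)/2$. The $\cA_n$-quiver has vertex set $I$ and an arrow from $\{i,j\}$ to each of
\[
\{i+1,j+1\},\qquad\{i-1,j\},\qquad\{i,j-1\}
\]
that has two elements. Oriented $2$-cycles are cancelled. The variable $X_{l,j}$ of \cite{Choi} corresponds to $\{j-l-2,j-2\}$. Thus the $k$th main cycle is $I_k=\{\{i,i+k\}\}$, for $1\le k\le m$.

For $p\le r\le p+n$, put
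\[
\ve_{pr}=-\frac12\sum_{p\le i<r\le j<p+n}e_{ij}.
\]
This vector depends only on $\{p,r\}$ modulo $n$, and vanishes if $p\equiv r$. Inclusion--exclusion gives
\begin{equation}\label{e}
e_{ij}=\ve_{i,j+1}+\ve_{i+1,j}-\ve_{ij}-\ve_{i+1,j+1}.
\end{equation}
Hence the $\ve_c$, $c\in I$, form a basis of a lattice $\Lambda\supset\Z^I$. This change of basis is the one in \cite[Section 6.3]{Choi}. We put $\Gamma=\Lambda/\Z^I$ and write $\T_q$, $\cO_q$, $\cO$ for the algebras attached to $\Lambda$.

Write $g=\sum g_{ij}e_{ij}=\sum u_c(g)\ve_c$, with $g_{ii}=0$. By \eqref{e}, $u_{ij}(g)=g_{i,j-1}+g_{i-1,j}-g_{ij}-g_{i-1,j-1}$. Comparing with the arrows, we get
\begin{equation}\label{pair}
\pr{e_{ij}}g=u_{ij}(g)-u_{i+1,j+1}(g).
\end{equation}
We write $g\le h$ if $g_v\le h_v$ for all $v\in I$. A \textit{box} is an interval $[g,h]\subset\Lambda$. Boxes are finite.

For $i<j\le i+n$, put $\beta_i^j=\ve_{ij}-\ve_{i+1,j}$. Then
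\begin{equation}\label{beta}
\beta_i^{j+1}-\beta_i^j=e_{ij},\qquad \beta_i^{i+1}=\ve_{i,i+1}=-\beta_i^{i+n},\qquad \ve_{pr}=\sum_{p\le i<r}\beta_i^r .
\end{equation}
In the next lemma, square brackets denote the indicator of a condition.

\begin{lem}\label{pairing}
\begin{enumerate}
\item For $i<j<s\le i+n$, we have $\pr{\beta_i^s}{\beta_i^j}=1-[j=i+1,\ s=i+n]$.
\item For $i<r\le i+n-2$, we have
\[
\pr{\beta_r^s}{\beta_i^j}=[r=i+1]\bigl([s\le j]-\tfrac12\bigr)+[j=r,\ s=i+n+1]-[j=r+1,\ s=i+n].
\]
\end{enumerate}
\end{lem}

\begin{proof}
We compute the increments in $s$ by \eqref{pair}. In (1), the increment is
\begin{equation}\label{incr}
\pr{e_{is}}{\beta_i^j}=[j=s]+[j=s+1]-[s=i+1,\ j=i+n]-[s=i+n-1,\ j=i+1],
\end{equation}
and the pairing vanishes at $s=j$. In (2), for $r<s<r+n$, both sides have the increment
\[
-[r=i+1,\ s=j]+[j=r]\bigl([s=i+n]-[s=i+n+1]\bigr)-[j=r+1]\bigl([s=i+n-1]-[s=i+n]\bigr).
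\]
On each side, the values at $s=r+1$ and $s=r+n$ sum to zero.
\end{proof}

By \eqref{pair}, the radical $P$ of the form on $\Lambda$ has the basis $\omega_k=-\sum_{c\in I_k}\ve_c$, $1\le k\le m$. Put
\[
\eta_k=-\sum_{i=1}^n\beta_i^{i+k},\qquad \cK_k=X^{\eta_k}\qquad(1\le k\le n).
\]
Then $\eta_{n+1-k}=-\eta_k$ and $\eta_k-\eta_{k+1}=\sum_{i=1}^n e_{i,i+k}>0$. So $\cK_1,\dots,\cK_m$ are the Casimirs of \cite[Section 3.5]{Choi}. We have $\omega_k=\eta_1+\dots+\eta_k$ for $k<n/2$, and $2\omega_m=\eta_1+\dots+\eta_m$ for $n=2m$. Thus $P$ is the weight lattice of type $C_m$ or $B_m$, and $\W$ acts by signed permutations of $\eta_1,\dots,\eta_m$.

For $k<n/2$, let $\chi_k$ be the $k$th elementary symmetric function of $\cK_1,\dots,\cK_n$. For $n=2m$, let $\chi_m=\prod_{k\le m}(\cK_k^{1/2}+\cK_k^{-1/2})$. Each $\chi_k$ has the lowest term $X^{-\omega_k}$, and $\Z[P]^{\W}$ is the polynomial ring $\Z[\chi_1,\dots,\chi_m]$. By \cite{St}, $\Z[P]$ is free over this ring of rank $|\W|=2^mm!$.

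\subsection{Quantum Geodesic Functions}

\begin{defn}
For $p<r<p+n$, put
\[
a_{pr}=\sum_{p+n\ge j_p\ge\dots\ge j_{r-1}\ge r}X^{\beta_p^{j_p}+\dots+\beta_{r-1}^{j_{r-1}}},
\qquad
B_i=a_{i,i+1}=\sum_{j=i+1}^{i+n}X^{\beta_i^j}.
\]
\end{defn}

These are the path sums of \cite{CS}, written in the basis $\ve_c$.

\begin{prop}\label{geo}
\begin{enumerate}
\item We have $a_{pr}=a_{r,p+n}$, so $a_c$ is defined for $c\in I$.
\item The element $a_c$ is supported in $[\ve_c,-\ve_c]$ and has coefficient $1$ at both ends.
\item For $p<r\le p+n-2$, we have $(q-q^{-1})a_{p,r+1}=q^{1/2}B_ra_{pr}-q^{-1/2}a_{pr}B_r$.
\item Every $a_c$ lies in $\cO_q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The terms of $a_{pr}$ correspond to paths from $(p,p+n)$ to $(r,r)$ with steps $(1,0)$ and $(0,-1)$. The exponent is the sum of $\ve_{\rm start}-\ve_{\rm end}$ over the steps $(1,0)$. The same sum over all steps is zero. Hence applying $(i,j)\mapsto(j,i+n)$ and reversing the path preserves the exponent.

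(2) This follows from \eqref{beta}.

(3) Let $g=\sum\beta_i^{j_i}$ be an exponent of $a_{pr}$. Define $p\le i_0\le i_1\le r$ by requiring $j_i>r+1$ for $i<i_0$, $j_i=r+1$ for $i_0\le i<i_1$, and $j_i=r$ for $i\ge i_1$. The terms $X^{\beta_r^s}$ and $X^g$ contribute $(q^\theta-q^{-\theta})X^{g+\beta_r^s}$ to the right-hand side, where Lemma~\ref{pairing} gives
\[
\theta=\tfrac12+\pr{\beta_r^s}g=
\begin{cases}
1,& s\le j_{r-1},\\
\sgn(s-n-i_1),& s-n\ge i_0,\\
0,&\text{otherwise}.
\end{cases}
\]
The first two cases are disjoint because $r+1<p+n$. The first case gives $(q-q^{-1})a_{p,r+1}$. In the second case,
\[
g+\beta_r^s=\sum_{i<i_0}\beta_i^{j_i}+\ve_{i_0,r+1}+\beta_r^{i_1+n}+\beta_r^s .
\]
Fix $i_0$ and the $j_i$ with $i<i_0$. Then $i_1$ and $s-n$ range independently over $i_0,\dots,r$. Exchanging them preserves the exponent and changes the sign of $\theta$, so these terms cancel.

(4) By \eqref{pair}, $\pr{e_v}{\beta_i^j}>0$ forces $v=\{i,s\}$ for some $i<s<i+n$. By \eqref{incr}, we then have $j\in\{s,s+1\}$ and the pairing is $1$. These two terms sum to $X'^{\beta_i^s}$. Hence $B_i\in\cO_q$ by Theorem~\ref{onestep}. Now use (3) and \eqref{sat}.
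\end{proof}

At $q=1$, the $B_i$ are the elementary geodesic functions, and (3) becomes Bondal's relation $a_{p,r+1}=\frac12a_{pr}B_r-\{a_{pr},B_r\}$. So the $\bar a_{pr}$, $1\le p<r\le n$, are the entries of the matrix $\mathbb A\in\cA_n$.

\subsection{A Factorization of $\mathbb A+z\mathbb A^T$}

Let $z\neq0$ be central. Let $L_k(z)$ be the $n\times n$ matrix of the operator
\[
(L_k\psi)_i=\psi_i+q^{1/2}X^{\beta_i^{i+k}}\psi_{i+1}\qquad(1\le k\le n)
\]
on sequences with $\psi_{i+n}=z\psi_i$. At $q=1$, such matrices are called whirls in \cite{LP}.

\begin{prop}\label{factor}
We have $L_n(z)\cdots L_1(z)=A_++zA_-$. Here $A_+$ is upper triangular with diagonal entries $1$, $A_-$ is lower triangular with diagonal entries $q$, and $(A_+)_{pr}=(A_-)_{rp}=q^{1/2}a_{pr}$ for $p<r$. Over $\Frac\T_q$, the matrix $L_k(z)$ is singular at
\[
z_k=(-1)^nq^{-d_k}\cK_k,
\]
where $d_k\in\frac12\Z$, and $d_k=n-1$ if $2k\ne n+1$.
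\end{prop}

\begin{proof}
The coefficient of $\psi_r$ in $(L_n\cdots L_1\psi)_p$ is the sum of the ordered products $q^{(r-p)/2}X^{\beta_p^{j_p}}\cdots X^{\beta_{r-1}^{j_{r-1}}}$ over $p+n\ge j_p\ge\dots\ge j_{r-1}\ge r$. The last two terms in Lemma~\ref{pairing}(2) vanish when $s\le j$. So, for $p<r<p+n$, consecutive factors contribute $q^{-1/2}$ and all others commute. This gives $q^{1/2}a_{pr}$. For $r=p+n$, there is one term, of exponent $0$. Its first and last factors contribute an additional $q^{1/2}$, since $\pr{\beta_p^{p+n}}{\beta_{p-1}^p}=\frac12$.

The equation $L_k\psi=0$ has a nonzero solution when $(-1)^nq^{n/2}X^{\beta_1^{1+k}}\cdots X^{\beta_n^{n+k}}z=1$. Put $j=i+k$ and $s=r+k$ in Lemma~\ref{pairing}(2). Its last two terms vanish unless $2k=n+1$. Outside that case, each consecutive pair of factors contributes $q^{1/2}$, and the first and last contribute $q^{-1/2}$. Thus $d_k=n/2+(n-2)/2=n-1$.
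\end{proof}

At $q=1$, taking determinants recovers the formula of Chekhov, Shapiro and Shibo \cite{CSS}:
\begin{equation}\label{det}
\det(\mathbb A+z\mathbb A^T)=\prod_{k=1}^n\bigl(1-(-1)^nz\cK_k\bigr).
\end{equation}

\subsection{The Frozen Extension}\label{sec:frozen}

The quiver $\Sigma_{n-1}$ of \cite{Choi} has additional frozen vertices $\zeta_i$, $i\in\Z/n$, arrows $\{i,i+1\}\to\zeta_i\to\{i-1,i\}$, and arrows $\zeta_i\to\zeta_{i+1}$ of weight $\frac12$. Our frozen labels differ from those of \cite{Choi} by a rotation. Deleting $\zeta_n$ gives Song's quiver, which we denote by $\Sigma_{n-1}'$.

Let $\wt\Lambda$ be the lattice of $\Sigma_{n-1}$, and put $\wt\cO_q=\cO_q(\wt\Lambda)=\cO_q(\cX_{|\Sigma_{n-1}|})$. Define
\[
\pi:\wt\Lambda\to\Lambda,\qquad e_v\mapsto e_v,\quad\zeta_i\mapsto\ve_{i,i+1}.
\]
This map is onto by \eqref{beta}. It preserves the forms by \eqref{pair} and Lemma~\ref{pairing}. So it induces a homomorphism $\pi:\wt\cO_q\to\cO_q$. The component of frozen degree $\sum y_i\zeta_i$ is mapped bijectively onto the component of degree $\sum y_i\ve_{i,i+1}\in\Gamma$. We call the inverse bijection \textit{lifting}. Note that
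\begin{equation}\label{parity}
\textstyle\sum y_i\ve_{i,i+1}\in\Z^I\quad\Longleftrightarrow\quad\text{all $y_i$ have the same parity}.
\end{equation}
Let $\wt B_i$, $\wt k_i$ and $\wt M$ be the lifts of $B_i$, $-1$ and $1$ to the frozen degrees $-\zeta_i$, $-2\zeta_i$ and $\sum\zeta_i$, respectively.

\begin{thm}[{\cite{Song}, in the coordinates of \cite[Theorem 7.2.3]{Choi}}]\label{song}
The assignment $B_i\mapsto\wt B_i$, $k_i\mapsto\wt k_i$ defines an embedding $\iota:\wt U^\imath\to\F\wt\cO_q$.
\end{thm}

\subsection{Standard Monomials}

Let $\Lambda^+=\sum_c\mathbb N\ve_c$. For $g\in\Lambda^+$, let $a^g=\prod_c a_c^{u_c(g)}$, with factors in lexicographic order. Let
\[
\Lambda^\circ=\Bigl\{h\in\Lambda:\ \min_{c\in I_k}u_c(h)=0\text{ for }1\le k\le m\Bigr\}.
\]
Both $\Lambda^\circ$ and $-\Lambda^\circ$ are sets of representatives for $\Lambda/P$; compare the decomposition in \cite[Section 6.3]{Choi}.

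\begin{defn}
For $g=\lambda+h$, with $\lambda\in P$ and $h\in\Lambda^\circ$, the \textit{standard monomial} is $M_g=X^\lambda a^h\in\cO_q$. We denote the $\Z_q$-span of the $a^g$, $g\in\Lambda^+$, by $\U$.
\end{defn}

\begin{lem}\label{box}
Let $(F_g)$ be either of the families $(M_g)_{g\in\Lambda}$ and $(a^g)_{g\in\Lambda^+}$. Then the $F_g$ are linearly independent. Let $f=\sum f_gF_g$ be a finite sum with $f_g\in\F$.
\begin{enumerate}
\item If $f$ is supported in a box, then so is each $F_g$ with $f_g\ne0$.
\item If $f\in\T_q$, then all $f_g$ lie in $\Z_q$.
\end{enumerate}
The same holds at $q=1$, with $\C$ and $\Z$ in place of $\F$ and $\Z_q$.
\end{lem}

\begin{proof}
Each $F_g$ is supported in a box $[g,g^*]$ and has unit coefficients at both ends. Here $g^*=\lambda-h$ in the first family and $g^*=-g$ in the second. In both cases, $g\mapsto g^*$ is injective. Among the terms with $f_g\neq0$, a minimal $g$ and a maximal $g^*$ therefore cannot cancel. This gives independence and (1). For (2), subtract a term with minimal $g$ and use induction.
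\end{proof}

\begin{prop}\label{U}
The map $\pi\iota$ induces an isomorphism $U^\imath\simeq\F\U$. Moreover, $\U=\F\U\cap\T_q$, so $\U$ is a ring.
\end{prop}

\begin{proof}
By \eqref{root} and Proposition~\ref{geo}(3), $B_{pr}$ maps to $a_{pr}$. Thus the spanning set of Section~\ref{sec:iqg} maps to the independent set $(a^g)$. The last assertion is Lemma~\ref{box}(2).
\end{proof}

\begin{lem}\label{free}
If $\chi_1,\dots,\chi_m\in\U$, then $(a^h)_{h\in\Lambda^\circ}$ is a basis of $\U$ over $\Z_q[P]^{\W}$. The same implication holds at $q=1$ over $\C$.
\end{lem}

\begin{proof}
Every $g\in\Lambda^+$ is uniquely $h-\sum r_k\omega_k$, with $h\in\Lambda^\circ$ and $r_k\in\mathbb N$. By Lemma~\ref{box}, $a^h\prod\chi_k^{r_k}$ is a unit multiple of $a^g$ plus a combination of the $a^{g'}$ with $g<g'\le0$. Since $[g,0]$ is finite, these products form a basis of $\U$.
\end{proof}

\section{Classical Regular Functions}

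In this section, $q=1$. Put
\[
S=\C[a_c:c\in I]=\cO(\cA_n),\qquad Z=\C[P]^{\W},\qquad R=S\cdot\C[P]\subset\cO.
\]
By Lemma~\ref{box}, $S$ is a polynomial ring. By \eqref{det}, $\chi_k\in S$ for $k<n/2$. For even $n$, setting $z=-1$ gives $\chi_m=\pm\operatorname{Pf}(\mathbb A-\mathbb A^T)\in S$. Thus Lemmas~\ref{box} and~\ref{free} give
\begin{equation}\label{R}
S=\bigoplus_{h\in\Lambda^\circ}Za^h,\qquad R=\bigoplus_{h\in\Lambda^\circ}\C[P]a^h=S\otimes_Z\C[P].
\end{equation}
Our goal is to prove $R=\cO$.

\subsection{Recovering the Cluster Variables}

Let $\mathcal T=\Spec\C[\Lambda]$, with coordinates $x_c=X^{\ve_c}$, and let $\Phi:\mathcal T\to\Spec R$ be the natural map. Call $x\in\mathcal T$ \textit{regular} if $\mathbb A(x)+z\mathbb A(x)^T$ has corank at most $1$ for all $z\in\C^*$. The birationality in the next lemma was announced in \cite[Remark 4.2.3 and Section 8]{Choi}.

\begin{lem}\label{birat}
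If $x$ is regular, then $\Phi^{-1}(\Phi(x))=\{x\}$. The map $\Phi$ is birational.
\end{lem}

\begin{proof}
The point $\Phi(x)$ determines the product $L_n\cdots L_1$ and the numbers $z_k$. By regularity, the kernel of this product at $z_1$ is the line $\ker L_1(z_1)$. A vector $\psi$ spanning it determines $L_1$, since $X^{\beta_i^{i+1}}=-\psi_i/\psi_{i+1}$. Hence $L_n\cdots L_2$ is determined, and it again has corank at most $1$. Continuing, we recover all $X^{\beta_i^j}$, and therefore $x$.

If the $\cK_k(x)$ are distinct, at most one factor is singular at each $z$. So a general point is regular, and the dominant map $\Phi$ has degree $1$.
\end{proof}

\subsection{Hamiltonian Flows and Poles}

For $1\le i<n$, let $\xi_i=\{\,\cdot\,,B_i\}$. The $a_c$ satisfy Bondal's bracket \cite{CS}, \cite[(1.4)]{Choi}. In particular, for $j\not\equiv i,i+1$,
\begin{equation}\label{bondal}
\xi_i(a_{ij})=\tfrac12B_ia_{ij}-a_{i+1,j},\qquad \xi_i(a_{i+1,j})=a_{ij}-\tfrac12B_ia_{i+1,j},
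\end{equation}
and $\xi_i$ annihilates the remaining $a_c$.

\begin{lem}\label{normal}
If $0\ne Q\in S$ divides $\xi_i(Q)$ for all $i$, then $Q\in Z$. Irreducible elements of $Z$ are irreducible in $S$.
\end{lem}

\begin{proof}
By \eqref{bondal}, $\xi_i$ is $\C[B_i]$-linear and preserves the degree in the other variables. Hence $\xi_i(Q)/Q\in\C[B_i]$. Over the algebraic closure of $\C(B_i)$, the eigenvalues of $\xi_i$ on these variables are $0$ or $\pm\frac12\sqrt{B_i^2-4}$. So all its eigenvalues on polynomials are integer multiples of $\frac12\sqrt{B_i^2-4}$. It follows that $\xi_i(Q)=0$.

Thus $Q$ Poisson commutes with the $B_i$, and hence with all $a_c$. These form a transcendence basis of $\C(\mathcal T)$, so $Q$ is a Casimir of $\mathcal T$. By \eqref{R}, $Q\in\C[P]\cap S=Z$.

If $Q$ is an irreducible factor in $S$ of a nonzero element of $Z$, then $Q\mid\xi_i(Q)$ by the Leibniz rule. Hence $Q\in Z$, which proves the second assertion.
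\end{proof}

\begin{prop}\label{riccati}
Let $V\supset\C$ be a discrete valuation ring of $\C(\mathcal T)$ with uniformizer $t$. Suppose that, for some $i$, we have $B_i\in V$, $\xi_i(V)\subset V$ and $\xi_i(t)\in V^\times$. Then $\cO\subset V$.
\end{prop}

\begin{proof}
Write $B=B_i$, $\xi=\xi_i$, $\beta_k=\beta_i^{i+k}$ and $v_k=\{i,i+k\}$. Put $\sigma_k=\sum_{l\le k}X^{\beta_l}$, so that $\sigma_0=0$ and $\sigma_n=B$. Lemma~\ref{pairing}(1) and $\beta_1+\beta_n=0$ give the Riccati equation
\begin{equation}\label{ric}
\xi(\sigma_k)=\{\sigma_k,B-\sigma_k\}=\sigma_k^2-B\sigma_k+1\qquad(1\le k<n).
\end{equation}
Summation by parts gives
\begin{equation}\label{log}
\frac{\xi(X^g)}{X^g}=\pr g{\beta_n}B+\sum_{k=1}^{n-1}\pr{e_{v_k}}g\,\sigma_k .
\end{equation}
Let $\nu$ be the valuation and put $w=\xi(t)/t$. Then $\nu(w)=-1$, and
\begin{equation}\label{res}
\xi(f)/f\in\nu(f)w+V\qquad\text{for all }f\ne0.
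\end{equation}

Suppose that $\sigma_k\notin V$. By \eqref{ric} and \eqref{res}, $\sigma_k\in\nu(\sigma_k)w+V$. Hence $\nu(\sigma_k)=-1$ and $\sigma_k\in-w+V$. This happens for at most one $k$. Indeed, if it happens for $k\ne l$, then $f=\sigma_k-\sigma_l$ is a nonzero element of $V$. But $\xi(f)/f=\sigma_k+\sigma_l-B\in-2w+V$, so $\nu(f)=-2$, a contradiction.

If all $\sigma_k$ lie in $V$, then \eqref{log} and \eqref{res} give $\nu(X^g)=0$ for all $g$, and we are done. Otherwise, let $\sigma_k\notin V$. Then
\[
\nu(X^g)=-\pr{e_{v_k}}g,\qquad
\nu(1+X_{v_k})=\nu\Bigl(\frac{\sigma_{k+1}-\sigma_{k-1}}{\sigma_k-\sigma_{k-1}}\Bigr)\ge1.
\]
So $V$ contains every element of the spanning set in Theorem~\ref{onestep} for the vertex $v_k$.
\end{proof}

\begin{cor}\label{denom}
For every $f\in\cO$, there is a nonzero $\varphi\in Z$ with $\varphi f\in R$.
\end{cor}

\begin{proof}
Let $S'$ and $R'$ be obtained by inverting all nonzero elements of $Z$. By \eqref{R}, $R'=S'\otimes_{\Frac Z}\Frac\C[P]$ is finite \'etale over $S'$. Hence $R'$ is a normal Noetherian domain. Its fraction field is $\C(\mathcal T)$ by Lemma~\ref{birat}.

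A height-one prime $\mathfrak p$ of $R'$ lies over $QS'$ for an irreducible $Q\in S\setminus Z$, and $Q$ is a uniformizer of $R'_{\mathfrak p}$. By Lemma~\ref{normal}, some $\xi_i(Q)$ is a unit of $R'_{\mathfrak p}$. The derivation $\xi_i$ preserves $R$ and its localizations. So Proposition~\ref{riccati} gives $\cO\subset\bigcap_{\mathfrak p}R'_{\mathfrak p}=R'$.
\end{proof}

\subsection{Removing Casimir Denominators}

For an irreducible $\varphi\in\C[P]$, let $\varphi_0$ generate the height-one prime $\varphi\C[P]\cap Z$. Let $E_\varphi\subset\mathcal T$ be the zero set of $\varphi$. It is irreducible, because $P$ is a direct summand of $\Lambda$.

\begin{lem}\label{prime}
The ring $R/\varphi R$ is a domain.
\end{lem}

\begin{proof}
Let $\Bbbk=\Frac(Z/\varphi_0)$ and $\Bbbk'=\Frac(\C[P]/\varphi)$. By Lemma~\ref{normal}, $S/\varphi_0S$ is a domain. So is its localization
\[
S_\Bbbk=S\otimes_Z\Bbbk=\Bbbk[a_c]\big/\bigl(\chi_k(a)-\kappa_k:1\le k\le m\bigr),
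\]
where $\kappa_k$ is the image of $\chi_k$ in $\Bbbk$. By \eqref{R}, $R/\varphi R$ embeds in $S_\Bbbk\otimes_\Bbbk\Bbbk'$. It therefore suffices to prove that $S_\Bbbk$ is geometrically integral.

Give $a_c$ the weight $k(n-k)$ for $c\in I_k$, so that $a^g$ has weight $-2\sum_vg_v$. By Lemma~\ref{box}, the part of $\chi_k(a)$ of highest weight is $\prod_{c\in I_k}a_c$. Homogenize the $m$ relations with a variable $t$ of weight $1$, and call the resulting algebra $\widehat S$. It is spanned over $\Bbbk[t]$ by the $a^h$, $h\in\Lambda^\circ$. These are independent in $S_\Bbbk$, so $\widehat S$ embeds in $\widehat S[t^{-1}]\simeq S_\Bbbk[t^{\pm1}]$ and is a domain.

Set $t=0$, set $a_c=0$ for one $c$ in each $I_k$, and set all other $a_c$ equal to $1$. The relations vanish at this point and their Jacobian has rank $m$. An integral $\Bbbk$-variety with a smooth rational point is geometrically integral. This applies to $\widehat S$, and the conclusion passes to $S_\Bbbk$.
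\end{proof}

\begin{lem}\label{nocontract}
The image $\Phi(E_\varphi)$ has dimension $N-1$.
\end{lem}

\begin{proof}
\textit{Case 1: $n$ is odd, or $\varphi$ divides no $1+\cK_k$.} By Lemma~\ref{birat}, it suffices to find a regular point on $E_\varphi$. Choose a zero of $\varphi$ in $\Spec\C[P]$, with all $\cK_k\ne-1$ if $n$ is even. We can then choose numbers $y_k$ with
\[
y_k^{-n}=\cK_k,\qquad y_{n+1-k}=y_k^{-1},\qquad \cK_k=\cK_l\Rightarrow y_k=y_l,\qquad \cK_k=1\Rightarrow y_k=1 .
\]
The formula $x_{i,i+k}=y_1\cdots y_k$ defines a point of $\mathcal T$ with the prescribed values of $\cK_k$. At this point, $L_k=1+y_kT$, where $T$ is the shift operator. The eigenvalues of $T$ are the $n$ distinct $n$th roots of $z$. So the corank of $\prod_k(1+y_kT)$ is the number of distinct $y_k$ with $(-y_k)^{-n}=z$. This is at most $1$, and the point is regular.

For even $n$, the value of $X^{\omega_m}$ may have the wrong sign. In that case, change the sign of each $x_c$ with $1\in c$. This fixes the $\cK_k$, negates $X^{\omega_m}$, and conjugates $\mathbb A$ by a diagonal sign matrix.

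\textit{Case 2: $n$ is even and $\varphi\mid1+\cK_k$.} It suffices to show that the nonzero Jacobian $J=\det(x_c\,\partial a_{c'}/\partial x_c)$ is not divisible by $\varphi$. By Proposition~\ref{geo}(2), $J$ is supported in $[-\rho,\rho]$, where $\rho=\sum\omega_l$. The vector $2\rho$ is the sum of the positive roots $\eta_l$ and $\eta_l\pm\eta_{l'}$, $l<l'$, of $B_m$.

Let $\alpha$ be a positive root and $\psi$ an irreducible factor of $X^\alpha-1$. The reflection in $\alpha$ fixes the smooth hypersurface $\psi=0$ of $\Spec\C[P]$ pointwise. So the invariant $\psi_0$ vanishes on it to even order. On the other hand, $\psi_0$ defines a reduced divisor of $\cA_n$ by Lemma~\ref{normal}. Hence $\mathcal T\to\cA_n$ is not \'etale at the generic point of $E_\psi$, and $\psi\mid J$.

Therefore the squarefree element $\Delta=\prod_{\alpha>0}(X^\alpha-1)$ divides $J$. In each variable $X_v$, the highest and lowest degrees of $\Delta$ differ by $2\rho_v$. So $J/\Delta$ is a scalar multiple of a monomial. Finally, $\Delta$ is coprime to $1+\cK_k$.
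\end{proof}

\begin{thm}\label{classical}
For every $n\ge3$, we have $\cO=S\otimes_Z\C[P]$, and the $M_g$ form a basis of $\cO$. The action of $\W$ on the second factor is Choi's action. Moreover,
\[
\cO^{\W}=\cO\cap\Frac S=\cO(\cA_n),\qquad
\cO(\cX_{|\cA_n|})^{\W}=\cO(\cA_n)\cap\cO(\cX_{|\cA_n|}).
\]
\end{thm}

\begin{proof}
Let $\varphi\in\C[P]$ be irreducible. The domain $R/\varphi R$ has dimension at most $N-1$, and its image in $\C[\Lambda]/(\varphi)$ has dimension $N-1$ by Lemma~\ref{nocontract}. So this map is injective, that is, $R\cap\varphi\C[\Lambda]=\varphi R$. We can therefore remove the irreducible factors of the denominator in Corollary~\ref{denom} one at a time. This gives $\cO=R$.

By \eqref{R}, $\cO^{\W}=S$. Elements of $\cO\cap\Frac S$ are invariant, so they lie in $S$. The last equality is the part of degree $0\in\Gamma$.

Choi's transformations are subtraction-free, so they act on the positive real locus, where square roots are unambiguous. They fix the $a_c$ and act on the $\cK_k$ by the simple reflections \cite[Theorem 4.2.2 and Proposition 3.5.3]{Choi}. Hence they agree with our action on $R$.
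\end{proof}

\begin{cor}\label{expect}
The equality $\cO(\cX_{|\cA_n|})=\cO(\cX_{|\cA_n|})^{\W}[\cK_1^{\pm1},\dots,\cK_m^{\pm1}]$ holds if and only if $n$ is odd.
\end{cor}

\begin{proof}
For odd $n$, we have $\C[P]=\C[\cK_1^{\pm1},\dots,\cK_m^{\pm1}]$, which lies in degree $0$. Take the degree-zero part of \eqref{R}.

For even $n$, let $h=\ve_{12}+\ve_{34}+\dots+\ve_{n-1,n}\in\Lambda^\circ$. In both $h$ and $\omega_m$, the coefficient of $e_{ij}$ is nonintegral exactly when $j-i$ is odd. So $X^{\omega_m}a^h\in\cO(\cX_{|\cA_n|})$. In an invariant of degree $0$, the coefficient of $a^h$ is an element of $Z$ of nonzero $\Gamma$-degree, and hence a multiple of $\chi_m$. Thus the coefficient of $a^h$ in any element of the right-hand side is divisible by $\chi_m$. The unit $X^{\omega_m}$ is not.
\end{proof}

\section{Quantum Regular Functions}

For a module $H$ of Laurent polynomials and a box $\square$, let $H[\square]$ consist of the elements supported in $\square$.

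\subsection{The Standard Monomial Basis}

\begin{prop}\label{basis}
The $M_g$, $g\in\Lambda$, form a $\Z_q$-basis of $\cO_q$.
\end{prop}

\begin{proof}
Fix a box $\square$, and let $r$ be the number of $M_g$ supported in it. By Theorem~\ref{classical} and Lemma~\ref{box}, $\dim_\C\cO[\square]=r$.

Every subspace of $\F^\square$ has a basis in $\Z_q^\square$ that remains independent at $\hbar=0$. To see this, work over the discrete valuation ring $\mathbb Q[q^{1/2}]_{(\hbar)}$ and clear denominators. By \eqref{sat}, it follows that $\dim_\F\F\cO_q[\square]\le r$. Hence the $M_g$ span $\F\cO_q$. Lemma~\ref{box}(2) completes the proof.
\end{proof}

\subsection{Quantum Casimirs}

It remains to prove that $\U$ contains the $\chi_k$ themselves, and not merely deformations of them. We use a form of Hensel's lemma.

\begin{lem}\label{hensel}
Let $f\in\Z_q[P]$ be a root of $F\in\U[t]$. If $\bar f\in S$ and $\bar F'(\bar f)\ne0$, then $f\in\U$.
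\end{lem}

\begin{proof}
Choose a box $\square$ that supports $f$. If $h\in\cO_q[\square]$ and $\bar h\in S$, then $h\in\U[\square]+\hbar\,\cO_q[\square]$ by Lemma~\ref{box} and \eqref{sat}. Apply this repeatedly, starting with $f$. The module $\T_q[\square]/\U[\square]$ is finitely generated and torsion-free. So, if the process never stops, then $f\in\U$.

Otherwise, $f=p+\hbar^rh$, with $r\ge1$, $p\in\U$, $h\in\cO_q$ and $\bar h\notin S$. Then
\[
0=F(f)\equiv F(p)+\hbar^rF'(p)h\pmod{\hbar^{r+1}\T_q}.
\]
In particular, $F(p)\in\U\cap\hbar^r\T_q=\hbar^r\U$. Dividing by $\hbar^r$ and specializing gives $\bar F'(\bar f)\bar h\in S$. By Theorem~\ref{classical}, $\bar h\in\cO\cap\Frac S=S$, a contradiction.
\end{proof}

The next proof uses the fact that the roots of the quantum characteristic equation are Casimir monomials. A version of this fact appears in \cite{CSS}; we take it from Proposition~\ref{factor}.

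\begin{prop}\label{center}
We have $\chi_1,\dots,\chi_m\in\U$.
\end{prop}

\begin{proof}
Let $D=\Frac\T_q$. Since $\F\U$ is a Noetherian domain, it has a skew field of fractions $D_0\subset D$. The matrix $C=-A_+^{-1}A_-$ has entries in $\U$. By Proposition~\ref{factor}, it has eigenvectors in $D^n$ with the $n$ distinct central eigenvalues $z_k^{-1}$. These eigenvectors form a basis. Hence $C$ is annihilated by
\[
\prod_{k=1}^n(t-z_k^{-1})=t^n+\sum_{j<n}p_jt^j,\qquad p_j\in\Z_q[P].
\]

The matrices $1,C,\dots,C^{n-1}$ are left linearly independent over $D$. Indeed, a relation can be scaled to have coefficients in $\T_q$, not all divisible by $\hbar$. It would then specialize to a relation for $\bar C$, which has $n$ distinct eigenvalues.

Thus $(p_j)$ is the unique solution of the linear system $\sum_jp_jC^j=-C^n$, whose coefficients lie in $D_0$. By Gaussian elimination, $p_j\in D_0$. Write $bp_j=b'$, with $b,b'\in\U$ and $b\neq0$. After dividing by a power of $\hbar$, we may assume $\bar b\ne0$. Since $\bar p_j\in Z\subset S$, Lemma~\ref{hensel} with $F=bt-b'$ gives $p_j\in\U$.

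For odd $n$, the root $z_{m+1}^{-1}$ lies in $\Z_q$, and we divide by its linear factor. All other $z_k$ contain the same power of $q$. After rescaling $t$, we obtain
\[
\prod_{k=1}^m(t+\cK_k)(t+\cK_k^{-1})\in\U[t].
\]
This gives $\chi_k\in\U$ for $k<n/2$. For even $n$, setting $t=1$ gives $\chi_m^2\in\U$, and Lemma~\ref{hensel} with $F=t^2-\chi_m^2$ gives $\chi_m\in\U$.
\end{proof}

\begin{thm}\label{quantum}
For every $n\ge3$, multiplication is an isomorphism $\U\otimes_{\Z_q[P]^{\W}}\Z_q[P]\simeq\cO_q$. For the action of $\W$ on the second factor, $\cO_q^{\W}=\U$, and $\cO_q$ is a free $\U$-module of rank $2^mm!$.
\end{thm}

\begin{proof}
Proposition~\ref{center}, Lemma~\ref{free} and Proposition~\ref{basis} give
\[
\U=\bigoplus_{h\in\Lambda^\circ}\Z_q[P]^{\W}a^h,\qquad\cO_q=\bigoplus_{h\in\Lambda^\circ}\Z_q[P]\,a^h .
\]
The assertions follow, because $\Z_q[P]$ is central and free of rank $2^mm!$ over $\Z_q[P]^{\W}$.
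\end{proof}

\section{The Image of the $\imath$Quantum Group}

\subsection{Quantum Weyl Group Action}

The action of $\W$ on $\cO_q$ preserves the $\Gamma$-grading, since $w\lambda-\lambda\in\sum_k\Z\eta_k\subset\Z^I$ for $\lambda\in P$. Lifting it to each frozen degree defines an action on $\wt\cO_q$ by algebra automorphisms. This action fixes $\wt B_i$, $\wt k_i$ and $\wt M$. By Theorem~\ref{quantum},
\begin{equation}\label{gen}
\F\wt\cO_q\ \text{ is generated by the $\wt B_i$ and the Casimir monomials $X^\lambda$, $\lambda\in\pi^{-1}(P)$}.
\end{equation}
At $q=1$, this is Choi's action on $\Sigma_{n-1}$, by Theorem~\ref{classical} and because his action fixes the $\wt k_i$ \cite[Proposition 7.2.9]{Choi}.

Unless $n$ is odd and $k=m$, Choi's reflection $s_k$ is the cycle mutation $\tau_k$ of Goncharov and Shen \cite{GS} along $I_k$. This is a sequence of mutations and a transposition that preserves the quiver. It therefore also acts on $\wt\cO_q$.

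\begin{prop}\label{cycle}
Each quantum cycle mutation $\tau_k$ acts on $\wt\cO_q$ as the reflection $s_k$.
\end{prop}

\begin{proof}
On Casimir monomials, $\tau_k$ acts by the same lattice map as at $q=1$. By \eqref{gen}, it remains to show that $\tau_k$ fixes $\wt B_i$.

Call an element of $\wt\cO_q$ \textit{monic} in a seed if its coefficient at each vertex of its Newton polytope is $1$. This property is preserved by mutation. Indeed, let $\ell$ be a generic linear form on $\wt\Lambda$, and expand \eqref{mut} in the direction of increasing $\ell$. The first term of $X'^g$ is $X^g$ if $\ell(e_v)>0$, and $X^{g+\pr{e_v}ge_v}$ if $\ell(e_v)<0$. In both cases, the exponent is obtained from $g$ by a linear automorphism that fixes $e_v$. So the vertex coefficients in the two seeds form the same set.

Hence $\tau_k(\wt B_i)$ is monic and has the same Newton polytope as its specialization. The classical $\tau_k$ fixes $\wt B_i$, so this is the Newton polytope of $\wt B_i$. By \eqref{beta}, it is a simplex whose only lattice points are its vertices. Thus $\tau_k(\wt B_i)=\wt B_i$.
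\end{proof}

\subsection{Weyl Invariants}

As in \cite{Choi}, let $\mathcal I_q\subset\wt\cO_q$ be the ideal generated by $\wt M-1$ and $\wt k_i^{-1}+1$, $1\le i<n$. Put $\mathcal I_q^{\W}=\mathcal I_q\cap\wt\cO_q^{\W}$.

\begin{thm}\label{image}
Let $n\ge3$.
\begin{enumerate}
\item The map $\pi$ induces isomorphisms $\wt\cO_q/\mathcal I_q\simeq\cO_q$ and $\wt\cO_q^{\W}/\mathcal I_q^{\W}\simeq\U$. Hence $\iota$ induces an isomorphism $U^\imath\simeq\F\otimes_{\Z_q}(\wt\cO_q^{\W}/\mathcal I_q^{\W})$. The corresponding statements hold at $q=1$.
\item We have $\iota(\wt U^\imath)=\F\,\cO_q(\cX_{|\Sigma'_{n-1}|})^{\W}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{parity}, the exponents of $\wt M$ and $\wt k_1,\dots,\wt k_{n-1}$ generate the kernel of $\wt\Lambda\to\Lambda$. So $\mathcal I_q$ is generated by the $X^\kappa-1$ with $\kappa$ in this kernel. Choose one frozen degree above each element of $\Gamma$. Modulo $\mathcal I_q$, every element of $\wt\cO_q$ is a sum of components of the chosen degrees. On such sums, $\pi$ is bijective onto $\cO_q$. Thus $\pi$ is onto and has kernel $\mathcal I_q$. Lifting is $\W$-equivariant, so $\pi(\wt\cO_q^{\W})=\cO_q^{\W}=\U$. Now apply Proposition~\ref{U}. At $q=1$, use Theorem~\ref{classical} instead of Theorem~\ref{quantum}.

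(2) The generators of $\iota(\wt U^\imath)$ are invariant. Conversely, let $f$ be an invariant of frozen degree $\sum_{i<n}y_i\zeta_i$. By Theorem~\ref{quantum}, $\pi(f)$ is an $\F$-linear combination of words in $B_1,\dots,B_{n-1}$ of the same $\Gamma$-degree. By \eqref{parity}, the multiplicity of $B_i$ in each word has the parity of $y_i$. So the lift of each word to the frozen degree of $f$ is, up to sign, the same word in the $\wt B_i$ times a Laurent monomial in the $\wt k_i$.
\end{proof}

\section{Fock--Goncharov Duality for All $n$}\label{sec:theta}

\subsection{Loop Elements}

The following lemma is proved in the introduction of \cite{CMMM} under the assumption of Fock--Goncharov duality. We avoid that assumption by approximating the loop element by cluster monomials. The proof uses a perturbed form of the rescaling of broken lines; compare \cite{GHKK,CMMM}.

\begin{lem}\label{loop}
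Consider any seed with two vertices $1,2$ such that $\pr{e_1}{e_2}=-2$, and put $\delta=e_1+e_2$. Suppose that $\pr{e_1}\gamma=1$ and $\pr{e_2}\gamma=-1$, and that for all other $w\in I$,
\[
\pr{e_w}\gamma=0,\qquad\pr{e_w}{e_1}\le0,\qquad\pr{e_w}{\delta}\le0 .
\]
Then $\vartheta_\gamma=X^\gamma+X^{\gamma+e_1}+X^{\gamma+\delta}$.
\end{lem}

\begin{proof}
By Theorem~\ref{DM}(1), it suffices to work at $q=1$. After adding frozen vertices, choose $h$ with $\pr{e_2}h=-1$ and $\pr{e_v}h=0$ for $v\ne2$. Put $g_t=t\gamma+h$ for $t\in\mathbb N$.

Mutate $t$ times, alternately at $1$ and $2$, starting at $1$. By induction, the pair of seed vectors becomes $\{e_1+t\delta,\ e_2-t\delta\}$, the next mutation is at $e_1+t\delta$, and the $e_w$ are unchanged. The pairings of these vectors with $g_t$ are $0$, $-1$ and $0$, respectively. So the monomial of exponent $g_t$ in this seed is universally Laurent, and hence a theta function. By \eqref{mut}, its initial expansion is $X^{g_t}$ times a series in $X_1,X_2$ with constant term $1$. Thus
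\begin{equation}\label{two}
\bar\vartheta_{g_t}\in X^{g_t}\,\Z[[X_1,X_2]]\qquad\text{for all }t.
\end{equation}

Consider a broken line for $\bar\vartheta_\gamma$, with bends $d_1,\dots,d_r$ and exponents $\gamma_j=\gamma+d_1+\dots+d_j$. Each $\pr{d_j}{\gamma_{j-1}}$ is nonzero. Put
\[
\gamma_j^t=g_t+\sum_{l\le j}(t-C_l)d_l=t\gamma_j+h-\sum_{l\le j}C_ld_l .
\]
Choose the positive integers $C_1,\dots,C_r$ successively, so large that for all $t$,
\[
|\pr{d_j}{\gamma^t_{j-1}}|\ge(t-C_j)\,|\pr{d_j}{\gamma_{j-1}}|.
\]
The $j$th bend involves finitely many walls. Their series have nonnegative coefficients and constant term $1$. So, for $t>C_j$, the same walls permit a bend from $\gamma_{j-1}^t$ to $\gamma_j^t$.

Trace a path with the exponents $\gamma_j^t$ backward from the same generic endpoint. Since $\gamma_j^t/t\to\gamma_j$, for large $t$ it meets the interiors of the same walls in the same order. It avoids the singular locus because the endpoint is generic. So it is a broken line for $\bar\vartheta_{g_t}$. By positivity and \eqref{two}, every $d_j$ lies in $\mathbb Ne_1+\mathbb Ne_2$.

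We may therefore set $X_w=0$ in all wall series, for $w\ne1,2$. By uniqueness of consistent scattering diagrams, this gives the diagram of the Kronecker quiver. For that quiver, the formula is \cite[Example 3.10]{GHKK}.
\end{proof}

\begin{prop}\label{Btheta}
Each $\wt B_i$ is a quantum theta function.
\end{prop}

\begin{proof}
Let $\beta_l\in\wt\Lambda$ be the exponent of $\wt B_i$ that lies over $\beta_i^{i+l}$. Suppose that, in some seed, $\wt B_i=\sum_{l\in T}X^{\beta_l}$, where $1,n\in T$ and the differences of consecutive exponents are seed vectors. Initially, this holds for $T=\{1,\dots,n\}$.

If $|T|>3$, choose consecutive elements $l<l'$ of $T\setminus\{1,n\}$. By Lemma~\ref{pairing}(1), the vector $e=\beta_{l'}-\beta_l$ has pairing $1$ with $\beta_l$ and $\beta_{l'}$, and pairing $0$ with the other exponents indexed by $T$. Mutation at $e$ merges $X^{\beta_l}+X^{\beta_{l'}}$ into $X'^{\beta_l}$. It adds $e$ to the next difference and leaves the other differences unchanged. So the same description holds with $T\setminus\{l'\}$.

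We arrive at $T=\{1,2,n\}$. Put $\gamma=\beta_1$, $e_1=\beta_2-\beta_1$ and $e_2=\beta_n-\beta_2$. Lemma~\ref{pairing}(1) gives $\pr{e_1}{e_2}=-2$, $\pr{e_1}\gamma=1$ and $\pr{e_2}\gamma=-1$. For any other seed vector $e_w$, the three exponents lie in different cosets of $\Z e_w$. So Theorem~\ref{onestep} forces $\pr{e_w}{\beta_l}\le0$ for $l\in T$. Since $\pi(\beta_1+\beta_n)=0$, we get $\pr{e_w}\gamma=0$. Now Lemma~\ref{loop} applies, and Theorem~\ref{DM}(2) returns us to the initial seed.
\end{proof}

\subsection{The Theta Basis}

\begin{thm}\label{duality}
Let $n\ge3$. For both the $\cA_n$-quiver and $\Sigma_{n-1}$, every $\vartheta_g$ is a Laurent polynomial, and the $\vartheta_g$ form a $\Z_q$-basis of the quantum algebra of regular functions. Their specializations form a basis of the classical algebra of regular functions.
\end{thm}

\begin{proof}
By Theorem~\ref{DM}(2), the theta functions of $\Sigma_{n-1}$ that are Laurent polynomials span a subalgebra of $\F\wt\cO_q$. It contains the Casimir monomials and, by Proposition~\ref{Btheta}, the $\wt B_i$. By \eqref{gen}, it is all of $\F\wt\cO_q$.

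For $g\in\wt\Lambda$, a lift of $M_{\pi(g)}$ has the unique lowest exponent $g$. Its finite expansion in these theta functions must therefore contain $\vartheta_g$. So every $\vartheta_g$ is a Laurent polynomial. The coefficients of an element of $\wt\cO_q$ lie in $\Z_q$, as in Lemma~\ref{box}(2).

The lifts of the $M_g$ specialize to a basis by Theorem~\ref{classical}. Hence the $\bar\vartheta_g$ span the classical algebra. They are independent because their lowest exponents are distinct. For the $\cA_n$-quiver, restrict to frozen degree zero.
\end{proof}

\begin{cor}
For even $n$, the $\W$-orbit sums of the elements $\pi(\vartheta_g)$ form a $\Z_q$-basis of $\U$ with structure constants in $\mathbb N[q^{\pm1/2}]$.
\end{cor}

\begin{proof}
The element $\pi(\vartheta_g)$ depends only on $\pi(g)$, and these elements form a basis of $\cO_q$ with positive structure constants. By Proposition~\ref{cycle}, $\W$ acts by cluster transformations, so it permutes this basis. Apply Theorem~\ref{quantum}.
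\end{proof}

\section{Conclusion}

The algebra $\cO_q$ is obtained from the $\imath$quantum group by extending its Casimirs from $\Z_q[P]^{\W}$ to $\Z_q[P]$. This description gives the Weyl invariants, the image of Song's embedding and the theta basis for both parities of $n$. We have not settled the following questions.
\begin{enumerate}
\item \textit{The last reflection.} For odd $n$, does $s_m$ permute the theta basis? A positive answer would extend the last corollary to odd $n$.
\item \textit{Coisotropic reduction.} Our results do not construct the reduction of \cite[Conjecture 5.2.4]{Choi}. Theorem~\ref{classical} does allow the rank condition to be studied on the explicit affine variety $\Spec\cO$.
\end{enumerate}

\begin{thebibliography}{CMMM}
\footnotesize
\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \textit{Quantum cluster algebras}, Adv. Math. 195 (2005).
\bibitem[Bon]{Bon} A.~Bondal, \textit{A symplectic groupoid of triangular bilinear forms and the braid group}, Izv. Math. 68 (2004).
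\bibitem[CS]{CS} L.~Chekhov and M.~Shapiro, \textit{Log-canonical coordinates for symplectic groupoid and cluster algebras}, Int. Math. Res. Not. (2023).
\bibitem[CSS]{CSS} L.~Chekhov, M.~Shapiro and H.~Shibo, \textit{Roots of the characteristic equation for the symplectic groupoid}, Russian Math. Surveys 77 (2022).
\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \textit{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.
\bibitem[Cho]{Choi} W.~Choi, \textit{Birational Weyl group action on the symplectic groupoid and cluster algebras}, arXiv:2601.18636.
\bibitem[DM]{DM} B.~Davison and T.~Mandel, \textit{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).
\bibitem[GS]{GS} A.~Goncharov and L.~Shen, \textit{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018).
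\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \textit{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).
\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \textit{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, \textit{Total positivity in loop groups, I: Whirls and curls}, Adv. Math. 230 (2012).
\bibitem[MQ]{MQ} T.~Mandel and F.~Qin, \textit{Bracelets bases are theta bases}, arXiv:2301.11101.
\bibitem[SS]{SS} G.~Schrader and A.~Shapiro, \textit{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties}, Invent. Math. 216 (2019).
\bibitem[She]{Shen} L.~Shen, \textit{Cluster nature of quantum groups}, arXiv:2209.06258.
\bibitem[Son]{Song} J.~Song, \textit{Cluster realisations of $\imath$quantum groups of type AI}, arXiv:2311.03786.
\bibitem[Ste]{St} R.~Steinberg, \textit{On a theorem of Pittie}, Topology 14 (1975).
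\bibitem[Yam]{Yam} H.~Yamane, \textit{A Poincar\'e--Birkhoff--Witt theorem for quantized universal enveloping algebras of type $A_N$}, Publ. Res. Inst. Math. Sci. 25 (1989).
\bibitem[Zho]{Zhou} Y.~Zhou, \textit{Cluster structures and subfans in scattering diagrams}, SIGMA 16 (2020).
\end{thebibliography}

\end{document}
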